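\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\Fp}{{\mathbf F_p}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\supp}{supp}

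\begin{document}

\title{Tensor products and singular supports\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a regular scheme of finite type over an excellent regular
$\mathbf Z_{(p)}$-scheme $S$ subject to Saito's finiteness condition.
We prove that if the singular supports of two constructible \'etale
sheaves on $X$ meet only in the $0$-section, then their tensor product
is micro supported on the sum. This establishes, over every base, the
property (T) expected by Saito. It follows that a sheaf is $S$-micro
supported on its absolute singular support, with no saturation, and
that Saito's saturated relative singular support is the saturation of
the absolute one. For $X$ smooth over $S$, we also determine when the
unsaturated relative singular support exists. The proof uses a product
of diamonds in place of the missing absolute self-product of $X$.
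\end{abstract}

Singular supports of \'etale sheaves on smooth varieties were
constructed by Beilinson \cite{Be}. For a regular scheme $X$ of mixed
characteristic, Saito defined micro supports in the Frobenius--Witt
cotangent bundle $FT^*X$ in \cite{ANT}. In \cite[Theorem 2.4.12]{Sa},
he proved the existence of a variant $SS_S^{\rm sat}\cF$ of the
singular support, which is relative to a base $S$ and disregards the
covectors coming from $S$. Ooe and Takeuchi \cite{OT} have since shown
that the absolute singular support $SS\cF$ exists, and have bounded its
dimension in the arithmetic case.

The comparison of the absolute and the relative theories in \cite{Sa}
is conditional on a property, called (T) there, of the micro support of
an external tensor product over $S$. It is proved in
\cite[Lemma 1.6.9]{Sa} when $S$ is smooth over a perfect field. For a
general base, \cite[Proposition 1.6.10]{Sa} treats the case where one
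factor is a sheaf on $S$, and only modulo the covectors coming from
$S$. To our knowledge, (T) has remained open in mixed characteristic.

We prove a more general statement, which involves no base. By Theorem
\ref{thmT}, if $SS\cF\cap SS\cG$ is contained in the $0$-section, then
\[
SS(\cF\otimes\cG)\subset SS\cF+SS\cG,\qquad
SS\,\cHom(\cG,\cF)\subset SS\cF+SS\cG .
\]
On manifolds, the corresponding estimates are
\cite[Proposition 5.4.14]{KS}. Over a perfect field, the first is
deduced from \cite{Ext} in \cite[Proposition 1.4.8]{Sa}.

This leads to the following sharpening of the main theorem of
\cite{Sa}, proved in Theorem \ref{thmS}. Let $E\subset FT^*X$ be the
image of $FT^*S\times_SX$. For every closed conical subset $C$,
saturated or not, we have
\[
SS\cF\subset C+E\ \Longrightarrow\
\cF\text{ is $S$-micro supported on }C\ \Longrightarrow\
SS\cF\subset\overline{C+E}.
\]
The first implication is the new one. It gives the formula
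\[
SS_S^{\rm sat}\cF=\overline{SS\cF+E},
\]
which contains the existence theorem of \cite{Sa}, and it makes
\cite[Corollary 2.4.13]{Sa} unconditional. The existence of the
unsaturated variant $SS_S\cF$ was also left open in \cite{Sa}. When $E$
has constant rank, for instance when $X$ is smooth over a connected
$S$ with connected characteristic $p$ fiber, we show that it exists
exactly when $E=0$ or $SS\cF\subset E$. The necessity of this condition
is elementary. When $C+E$ is not closed, we do not obtain a necessary
and sufficient condition for being $S$-micro supported on $C$.

Over a field, the estimate for $\cF\otimes\cG$ is obtained by
restricting $\cF\boxtimes\cG$ to the diagonal of $X\times X$. In mixed
characteristic, a product over $\mathbf Z_p$ is too small for this,
since its diagonal has no normal direction corresponding to $p$.
Following the idea of Scholze and Weinstein \cite{SW}, we form the
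product in the category of diamonds. It has no subtraction map.
However, two distinct points still determine a tangent direction, and
this direction is symmetric in the two points (Lemma \ref{lmdir}). This
allows us to cut the constant sheaf on the complement of the diagonal
into two pieces. One is killed by integration against $\cF$ in the
first variable, and the other by integration against $\cG$ in the
second. Consequently, nearby cycles on balls commute with the tensor
product (Theorem \ref{thmmult}), and we conclude by a Fourier transform
on the tangent space.

Several ingredients have precedents. Balls whose reductions are tangent
spaces come from the ramification theory of Abbes and Saito \cite{AS}.
The proof of Proposition \ref{prmon} uses the Radon transform, as in
\cite{Be}. Assertion (V1) there is analogous to the support estimate
for microlocalization over a field in \cite{SXY}. The reduction to
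divisors, and the use of the complement of the incidence variety as an
affine space bundle, are taken from \cite{OT}.

Section \ref{s1} recalls micro supports and passes to complete local
rings. In Section \ref{s2}, we define nearby cycles on balls, prove
vanishing statements for them, and show that they are multiplicative.
We prove the theorem on tensor products in Section \ref{ssT} and apply
it to relative singular supports in Section \ref{ssS}.

\tableofcontents

\bigskip

Throughout, $S$ is an excellent regular noetherian scheme over
$\mathbf Z_{(p)}$ satisfying the condition

\medskip\noindent
(F) $(S_\Fp)_{\rm red}$ is of finite type over a field of
characteristic $p$ having a finite $p$-basis,

\medskip\noindent
and $X$ is a regular scheme of finite type over $S$. The coefficient
ring $\Lambda$ is a finite field of characteristic $\ell\ne p$. As in
\cite{Sa}, a {\em sheaf} is an object of $D^+(-,\Lambda)$, it is
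{\em constructible} if it lies in $D^b_c(-,\Lambda)$, and all functors
are derived. We often denote a pull-back of a sheaf by the same letter.

We use three theorems of Gabber on excellent schemes \cite{ILO}. Direct
images by morphisms of finite type preserve constructibility
(Expos\'e XIII). Absolute purity holds, and computes the direct image
of $\Lambda$ from the complement of a divisor with simple normal
crossings as an exterior algebra on Kummer classes (Expos\'e XVI). On a
regular scheme, $\bD=\cHom(-,\Lambda)$ is an involution on
constructible sheaves (Expos\'e XVII). By Popescu's theorem \cite{Po},
a regular homomorphism of noetherian rings is a filtered colimit of
smooth ones, so direct images commute with regular base change.
Finally, a sheaf on a scheme of finite type over a field, constructible
or not, vanishes if its stalks at closed points vanish, because the
support of a section is closed.

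\section{Micro support}\label{s1}

\subsection{Transversality}

The bundle $FT^*X$ on $X_\Fp$ has as its sheaf of sections the target
$F\Omega_X$ of the universal Frobenius--Witt derivation $w$ \cite{FW}.
Let $C\subset FT^*X$ be a closed conical subset and $\cF$ a
constructible sheaf on $X$. The {\em base} of $C$ is its image in
$X_\Fp$. Let $h\colon X'\to X$ be separated and of finite type, with
$X'$ regular. It is {\em $C$-transversal} if
$FT^*X\times_XX'\to FT^*X'$ kills no non-zero vector of $C\times_XX'$.
It is {\em $\cF$-transversal} if
$h^*\cF\otimes h^!\Lambda\to h^!\cF$ is an isomorphism. The sheaf $\cF$
is {\em micro supported} on $C$ if the base of $C$ contains
$\supp\cF\cap X_\Fp$ and every $C$-transversal $h$ is $\cF$-transversal
on a neighborhood of $X'_\Fp$.

\begin{pr}[{\cite[Lemmas 1.1.7, 1.1.8, 1.3.3, 1.4.3, 1.4.5]{Sa}}]
\label{prrecall}
Let $h\colon X'\to X$ and $h'\colon X''\to X'$ be as above.

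{\rm 1.} The $C$-transversality of $h$ is an open condition on
$X'_\Fp$. If it holds everywhere and $\cF$ is micro supported on $C$,
then the image $h^\circ C\subset FT^*X'$ of $C\times_XX'$ is closed,
and $h^*\cF$ is micro supported on it.

{\rm 2.} If $h$ is a closed immersion and $\cG$ is micro supported on
$C'\subset FT^*X'$, then $h_*\cG$ is micro supported on the inverse
image of $C'$ in $FT^*X\times_XX'$.

{\rm 3.} A closed immersion $h$ with open complement $j$ is
$\cF$-transversal if and only if $\cF\otimes j_*\Lambda\to j_*j^*\cF$
is an isomorphism.

{\rm 4.} If $h$ is $\cF$-transversal, for example if it is smooth, then
$hh'$ is $\cF$-transversal if and only if $h'$ is $h^*\cF$-transversal.
\end{pr}

\begin{thm}[{\cite[Theorem A, Lemma 2.5]{OT}}]\label{thmOT}
{\rm 1.} There is a smallest closed conical subset $SS\cF$ on which
$\cF$ is micro supported.

{\rm 2.} Assume that the base of $C$ contains $\supp\cF\cap X_\Fp$.
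Then $\cF$ is micro supported on $C$ if the following holds for every
regular divisor $H$ in an open subscheme of an affine space over $X$
and every $x\in H_\Fp$: if $H\to X$ is $C$-transversal at $x$, then it
is $\cF$-transversal on a neighborhood of $x$.
\end{thm}

\begin{lm}\label{lmD}
If $\cF$ is micro supported on $C$, so is $\bD\cF$.
\end{lm}

\begin{proof}
The supports are the same. For $h\colon X'\to X$ as above, $h^!\Lambda$
is invertible and $h^!\bD\cF=\cHom(h^*\cF,h^!\Lambda)$. Thus $h$ is
$\bD\cF$-transversal if and only if the pairing
$h^*\bD\cF\otimes h^*\cF\to\Lambda$ identifies the first factor with
the dual of the second. By biduality on $X$, it is $\cF$-transversal if
and only if the pairing identifies the second factor with the dual of
the first. These conditions are equivalent by biduality on $X'$.
\end{proof}

\subsection{Charts}

\begin{df}
A {\em chart} of $X$ at $x\in X_\Fp$ is a regular local homomorphism
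$\cO_{X,x}\to R$ to a henselian noetherian local ring with
algebraically closed residue field $k$.
\end{df}

The ring $R$ is regular. Let $\fm$ be its maximal ideal. By
\cite[Proposition 2.4]{FW}, $w$ induces a Frobenius-linear bijection
$\fm/\fm^2\to F\Omega_R\otimes k$. The map
$F\Omega_X\otimes k\to F\Omega_R\otimes k$ is injective, because this
holds for smooth morphisms and $F\Omega$ commutes with filtered
colimits. For a closed conical subset $C\subset FT^*X$, we define a
closed cone
\[
C_R=\{0\}\cup\{\zeta\in\fm/\fm^2\mid
w(\zeta)\text{ is the image of a $k$-point of $C$ over }x\}.
\]
If $O$ is the henselization of a smooth $R$-algebra at a $k$-point,
then $O$ is a chart and $C_O$ is the image of $C_R$ in
$\fm_O/\fm_O^2$.

\begin{lm}\label{lmchart}
{\rm 1.} There is a complete chart at every point $x\in X_\Fp$.

{\rm 2.} If $R$ is a complete chart and $k'\supset k$ is algebraically
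closed, then $R'=R\widehat\otimes_{W(k)}W(k')$ is a complete chart, and
$C_{R'}$ is the base change of $C_R$.
\end{lm}

\begin{proof}
By Andr\'e's theorem \cite{An}, a formally smooth local homomorphism of
noetherian local rings with excellent source is regular. This gives 2.

For 1, lift a finite $p$-basis of $k(x)$ to
$b_1,\dots,b_r\in\cO_{X,x}$. Let $A_m$ be the localization of the
polynomial ring $\cO_{X,x}[z_1^{1/p^m},\dots,z_r^{1/p^m}]$ at the
maximal ideal $(\fm_x,z_1-b_1,\dots,z_r-b_r)$. Its residue field is
$k(x)^{1/p^m}$. The transition maps are flat, and each maximal ideal
generates the next. So the colimit is noetherian
\cite[$0_{\rm III}$, 10.3.1.3]{EGA}, with perfect residue field. Its
strict henselization is a filtered colimit of smooth
$\cO_{X,x}$-algebras, hence is regular over $\cO_{X,x}$. Its completion
is formally smooth over $\cO_{X,x}$, and is therefore a chart.
\end{proof}

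\begin{lm}\label{lmsnc}
Let $\cF$ be micro supported on $C$ and let $O$ be a chart. Let
$\phi_1,\dots,\phi_a,z_1,\dots,z_c$ be part of a regular system of
parameters of $O$ whose span in $\fm_O/\fm_O^2$ meets $C_O$ only in
$0$. Put $U=\Spec(O/(\phi))[1/z_1\cdots z_c]$. Then
$\Gamma(\Spec O,\cF)\otimes\Gamma(U,\Lambda)\to\Gamma(U,\cF)$ is an
isomorphism.
\end{lm}

\begin{proof}
Write $\Spec O$ as a limit of affine schemes $M$ smooth over $X$, on
which the $\phi_i$ and $z_i$ are defined. Near the image of the closed
point, the subschemes $H=V(\phi)$ and $H_I=V(\phi,z_i\ (i\in I))$ of
$M$ are regular. The kernel of
$F\Omega_M\otimes k\to F\Omega_{H_I}\otimes k$ is spanned by the images
under $w$ of the equations of $H_I$. So $H$ and the $H_I$ are
$C$-transversal over $X$ near this point. By Proposition
\ref{prrecall}.4, the immersions $H_I\to H$ are $\cF$-transversal
there. In other words, the morphism
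$\cF\otimes\cHom(\cK,\Lambda)\to\cHom(\cK,\cF)$ on $H$ is an
isomorphism for $\cK=\Lambda_{H_I}$.

Let $j$ be the inclusion of $\{z_1\cdots z_c\ne0\}$ in $H$. The sheaf
$j_!\Lambda$ has a finite resolution by sums of the $\Lambda_{H_I}$.
Hence $\cF\otimes j_*\Lambda\to j_*j^*\cF$ is an isomorphism near our
point. We take stalks and pass to the limit.
\end{proof}

\section{Nearby cycles on balls}\label{s2}

\subsection{Generic fibers}

We use diamonds and their \'etale cohomology as in \cite{ECD}. A
{\em geometric point} is $\Spa(K,V)$, where $K$ is a complete
algebraically closed non-archimedean field of characteristic $p$ and
$V$ is an open bounded valuation subring. We need the following facts
on spatial diamonds \cite[\S14, Proposition 17.6]{ECD}. Stalks at
geometric points are conservative. \'Etale sheaves and their cohomology
satisfy v-descent. Cohomology commutes with filtered colimits of
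uniformly bounded below sheaves and with cofiltered limits of spaces.
Direct image by a quasi-compact and quasi-separated (qcqs) morphism
commutes with arbitrary base change.

Let $Y$ be a qcqs scheme and $v$ a function on $Y$ with $p\in v\cO_Y$.
Put $Y_s=V(v)$ and let $j\colon Y[1/v]\to Y$ be the inclusion. For a
sheaf $\cF$ on $Y[1/v]$, put
\[
\Psi_Y\cF=(j_*\cF)|_{Y_s}.
\]
Let $Y_\eta$ be the spatial diamond attached to the generic fiber of
the $v$-adic completion of $Y$ \cite[\S15]{ECD}. For $Y$ affine, a
point of $Y_\eta$ with values in an affinoid perfectoid space
$T=\Spa(A,A^+)$ is an untilt $(A^\sharp,A^{\sharp+})$ together with a
homomorphism $\cO(Y)\to A^{\sharp+}$ sending $v$ to a
pseudo-uniformizer. The functor $Y\mapsto Y_\eta$ commutes with fiber
products and with cofiltered limits of affine schemes. By the valuative
criterion, it sends proper surjections to v-covers, and it sends proper
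morphisms that are isomorphisms over $Y[1/v]$ to isomorphisms. A sheaf
$\cF$ on $Y[1/v]$ has an analytification on $Y_\eta$, again denoted by
$\cF$. Its pull-back to a geometric point is constant.

For $T=\Spa(A,A^+)$ strictly totally disconnected, put
$\overline T=\Spec A^+/A^{\circ\circ}$. This is also
$\Spec A^{\sharp+}/A^{\sharp\circ\circ}$ for every untilt. A
{\em reduction} $\rho$ of a locally spatial diamond $Z$ to a scheme $P$
is a compatible family of morphisms $\overline T\to P$, indexed by the
strictly totally disconnected spaces $T\to Z$. It defines a pull-back
$\rho^*$ of \'etale sheaves: we pull back by the specialization
morphism $T_{\text{\'et}}\to\overline T_{\text{\'et}}$ followed by
$\overline T\to P$, and apply v-descent. If $P$ is separated, a
reduction is determined by its values on geometric points. Indeed, an
element of $A^+$ that is topologically nilpotent at every point is
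topologically nilpotent. There is a tautological reduction $\lambda$ of
$Y_\eta$ to $Y_s$.

Restriction from $U[1/v]$ to $U_\eta$, for $U$ \'etale over $Y$,
defines a morphism $\lambda^*\Psi_Y\cF\to\cF$ compatible with cup
products. The following is a version of Huber's comparison theorem
\cite[\S3.5]{Hu}. We include a proof by the method of \cite{BM}, since
our schemes are not noetherian.

\begin{pr}\label{prcomp}
For sheaves $\cF$ on $Y[1/v]$ and $\cM$ on $Y_s$, the morphism
\[
\Gamma(Y_s,\Psi_Y\cF\otimes\cM)\to
\Gamma(Y_\eta,\cF\otimes\lambda^*\cM)
\]
is an isomorphism. In particular $\Psi_Y\cF=\lambda_*\cF$, and this
sheaf is unchanged by a morphism $Y'\to Y$ that is an isomorphism
modulo every power of $v$.
\end{pr}

\begin{proof}
Pull back $\cF$ and $\cM$, and regard both sides as functors of a qcqs
$Y$-scheme. They are uniformly bounded below, commute with filtered
colimits of rings and satisfy Zariski descent. They also satisfy
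descent for proper surjections. On the left this follows from proper
base change and cohomological descent, and on the right from v-descent.
Hence they are finitary v-sheaves. A morphism of such sheaves is an
isomorphism if it is so on valuation rings with algebraically closed
fraction field \cite[\S\S2--3]{BM}.

Let $Y=\Spec V$ for such a ring. If $v$ is zero or a unit, both sides
vanish. Otherwise $V[1/v]$ and $V/v$ are strictly henselian, and
$Y_\eta$ is a geometric point whose untilt is the completed residue
field of $V[1/v]$. Both sides are then the tensor product of the stalks
of $\cF$ and $\cM$ at the closed points of $Y[1/v]$ and $Y_s$.
\end{proof}

\subsection{Vanishing statements}\label{ssV}

For the rest of Section \ref{s2}, we fix a complete chart $R$ with
residue field $k$ and a regular system of parameters
$t=(t_1,\dots,t_n)$, where $n\ge1$. The ring $R$ is a $W(k)$-algebra.
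We identify $\zeta=\sum\zeta_it_i\in\fm/\fm^2$ with the linear form
$\zeta(y)=\sum\zeta_iy_i$ on $\bA^n_k$. We assume that there is a
non-trivial character $\psi\colon\Fp\to\Lambda^\times$, and write
$\cL_\psi$ for the Artin--Schreier sheaf.

\begin{df}
A {\em datum} consists of a $W(k)$-algebra $Q$, a $W(k)$-homomorphism
$\tau\colon Q\to k$, an element $v\in\operatorname{Ker}\tau$, a vector
$\beta\in Q^n$ and an integer $e\ge1$. We denote it by $Q$ and put
\[
Y_Q=\Spec\,(R\otimes_{W(k)}Q)[y_1,\dots,y_n]/(t-v\beta-v^ey).
\]
For $N\ge1$, let $Y_{Q,N}\subset Y_Q\times\bP^n$ be defined by the
$2\times2$ minors expressing that $(y'_0:\dots:y'_n)$ is proportional
to $(v^N,y_1,\dots,y_n)$.
\end{df}

One may think of $Y_Q$ as the ball with center $v\beta$ and radius
$|v|^e$. Since $p\in(t)$, we have $p\in v\cO_{Y_Q}$ and
$Y_{Q,s}=\bA^n_{Q/(p,v)}$. Moreover
$Y_{Q,N}[1/v]=Y_Q[1/v]=\Spec(R\otimes Q)[1/v]$. For a sheaf $\cF$ on
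$\Spec R$, let $\Psi_Q\cF$ be the restriction of $\Psi_{Y_Q}\cF$ to the
fiber $\bA^n_k$ over $\tau$. Let $\Psi_{Q,N}\cF$ be the restriction of
$\Psi_{Y_{Q,N}}\cF$ to the fiber $\bP^n_k$ over the origin of this
$\bA^n_k$.

Let $\cF$ be a constructible sheaf on $X$ micro supported on $C$. Let
$\cJ$ be the direct image of $\Lambda$ by $\Spec R[1/t_1]\to\Spec R$.
We consider the following assertions.

\begin{itemize}
\item[(V1)] $\Gamma_c(\bA^n_k,\Psi_Q\cF\otimes\zeta^*\cL_\psi)=0$ for
every $\zeta\notin C_R$.
\item[(V2)]
$\Gamma_c(\{\zeta(y'_1,\dots,y'_n)\ne0\},\Psi_{Q,N}\cF)=0$ for every
$\zeta\notin C_R$ and $N\ge1$.
\item[(V3)] If $\beta_1=0$, then $\Gamma_c(\bA^n_k,\Psi_Q\cJ)=0$.
\end{itemize}

\begin{pr}\label{prmon}
Assume that $Q$ is \'etale over $W(k)[z_1,\dots,z_m]$, that
$\tau(z_i)=0$ for all $i$, and that $v=z_1^{\nu_1}\cdots z_c^{\nu_c}$
with $c\ge1$ and all $\nu_i\ge1$. Then {\rm (V1)--(V3)} hold.
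\end{pr}

\begin{proof}
Put $M=\Spec(R\otimes Q)$ and $f=t-v\beta$, and let $o\in M$ be the
closed point defined by $\fm$ and $\tau$. For $r\ge1$, let
$\gamma_r\colon M[1/v]\to M\times\bP^n$ be the graph of
$(v^r:f_1:\dots:f_n)$, and put
$\cK_r=(\gamma_{r*}\cF)|_{o\times\bP^n}$. The restriction of $\cK_e$ to
$\bA^n_k=\{y_0\ne0\}$ is $\Psi_Q\cF$. We first show that, for every
hyperplane $L=\{\zeta_0y_0+\zeta(y)=0\}$ with $\zeta\notin C_R$,
\begin{equation}\label{eqRadon}
\Gamma_c(\bP^n_k\sm L,\cK_r)=0.
\end{equation}

Let $O$ be the henselization of $M\times\bP^{n\vee}$ at $(o,L)$. Let
$\phi\in O$ be obtained by substituting $(v^r,f)$ in the equation of
the universal hyperplane. The incidence variety in
$\bP^n\times\bP^{n\vee}$ and the product itself are both smooth over
$\bP^n$ and proper over $\bP^{n\vee}$. By smooth and proper base
change, the restriction $\Gamma(\bP^n_k,\cK_r)\to\Gamma(L,\cK_r)$ is
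therefore identified with
\begin{equation}\label{eqO}
\Gamma(\Spec O[1/v],\cF)\to\Gamma(\Spec(O/\phi)[1/v],\cF).
\end{equation}
In $\fm_O/\fm_O^2$, the elements $\phi,z_1,\dots,z_c$ have the same
span as $\zeta,z_1,\dots,z_c$. So they are linearly independent, and
their span meets $\fm/\fm^2$ in the line $k\zeta$. Lemma \ref{lmsnc}
applies to both sides of (\ref{eqO}), and reduces us to $\cF=\Lambda$.
By purity, both sides are then exterior algebras on the Kummer classes
of $z_1,\dots,z_c$. This proves (\ref{eqRadon}).

(V1): Put $U=\bP^n_k\sm\{y_0=\zeta(y)=0\}$. The closed subscheme
$\{\zeta(y)=by_0\}$ of $U\times\bA^1$ is $\bA^n_k$, mapped to $\bA^1$
by $\zeta$. The fiber of its complement at $b\in k$ is
$\bP^n_k\sm\{\zeta(y)=by_0\}$. By (\ref{eqRadon}), the restriction
morphism from the constant sheaf $\Gamma_c(U,\cK_e)$ on $\bA^1$ to
$\zeta_!\Psi_Q\cF$ is an isomorphism. Now use
$\Gamma_c(\bA^1,\cL_\psi)=0$.

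(V2): Let $\cK$ be the restriction to $o\times\bP^n\times\bP^n$ of the
direct image of $\cF$ by $(\gamma_e,\gamma_{e+N})$. Write $(y_0:y)$ and
$(y'_0:y')$ for the coordinates. The restriction of $\cK$ to
$\{y=0\}\times\bP^n$ is $\Psi_{Q,N}\cF$. On the graph we have
$y_iy'_l=y_ly'_i$ and $y'_0y_i=v^Ny_0y'_i$ for $1\le i,l\le n$. So
$\cK$ is supported on the closed subset $\Sigma$ defined by
$y_iy'_l=y_ly'_i$ and $y'_0y_i=0$. At a point of $\Sigma$ with $y\ne0$,
we have $y_0'=0$, and $y'$ is a non-zero multiple of $y$. Thus, in
$\Sigma$, the open set $\{\zeta(y')\ne0\}$ contains
$\{\zeta(y)\ne0\}$, with closed complement $\{y=0,\ \zeta(y')\ne0\}$.
The direct images of $\cK$ by the two projections are $\cK_e$ and
$\cK_{e+N}$. By (\ref{eqRadon}), the compactly supported cohomology of
$\cK$ vanishes on both open sets, hence on the complement.

(V3): The scheme $Y_Q$ is regular along
$\bA^n_k=V(z_1,\dots,z_m)$. At a closed point $b$ of $\bA^n_k$, the
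$z_i$ and the $y_i-[b_i]$ form a regular system of parameters. Since
$t_1=v^ey_1$, the sheaf $\Psi_Q\cJ$ is the restriction of the direct
image of $\Lambda$ from $\{z_1\cdots z_cy_1\ne0\}$. By purity, it is a
sum of shifts of the direct image of $\Lambda$ by
$\mathbf G_m\times\bA^{n-1}_k\to\bA^n_k$. The compactly supported
cohomology of this direct image vanishes.
\end{proof}

\begin{lm}\label{lmchange}
{\rm 1.} The sheaves $\Psi_Q\cF$ and $\Psi_{Q,N}\cF$ commute with
filtered colimits of data.

{\rm 2.} They are unchanged by a morphism of data $Q\to Q'$ that is an
isomorphism modulo every power of $(p,v)$.

{\rm 3.} Replacing $(v,\beta)$ by $(\epsilon v,\epsilon^{-1}\beta)$ for
a unit $\epsilon\in Q$ changes them only by multiplying $y$ and $y'_0$
by non-zero scalars.

{\rm 4.} They depend only on $\beta$ modulo $p^{e+N}$.
\end{lm}

\begin{proof}
Assertion 1 is the continuity of \'etale cohomology, and 3 is clear.
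Since $p\in v\cO_{Y_Q}$, assertion 2 follows from Proposition
\ref{prcomp}.

For 4, let $\widetilde\beta=\beta+p^{e+N}\gamma$ and write $p=v\pi$ on
$Y_Q$. In $(R\otimes Q)[1/v]$, the coordinates attached to
$\widetilde\beta$ are $\widetilde y=y-v^{N+1}\pi^{e+N}\gamma$. By
symmetry, $y$ and $\widetilde y$ generate the same
$R\otimes Q$-subalgebra. Over this subalgebra, $(v^N,y)$ and
$(v^N,\widetilde y)$ differ by a unipotent matrix congruent to $1$
modulo $v$. So the closures of $\{v\ne0\}$ in $Y_Q$ and in $Y_{Q,N}$
are the same for the two data, with the same coordinates on their
special fibers. The direct images are supported on these closures.
\end{proof}

\begin{pr}\label{prV}
Let $V\supset k$ be a valuation ring with residue field $k$ and
algebraically closed fraction field, and let $\varpi\ne0$ be in its
maximal ideal. Then {\rm (V1)--(V3)} hold for $Q=W(V)$ with its residue
map $\tau$, for $v=[\varpi]$, and for all $\beta$ and $e$.
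\end{pr}

\begin{proof}
Fix $N$. Each operation in Lemma \ref{lmchange} preserves the
assertions. When we modify $\beta$ below, we keep $\beta_1=0$ if this
holds.

The ring $V$ is the filtered union of subrings $V_0$ that are \'etale
over some $k[z_1,\dots,z_m]$, with the $z_i$ in the maximal ideal of
$V$, and in which $\varpi$ is a unit times a monomial $z^\nu$. Indeed,
take a finitely generated subalgebra containing $\varpi$. By
\cite[Theorem 4.1]{dJ}, its spectrum has a smooth alteration on which
$\varpi=0$ is supported on a divisor with simple normal crossings. The
map from $\Spec V$ lifts dominantly to the alteration, since the
fraction field is algebraically closed and the alteration is proper. We
take a small affine neighborhood of the image of the closed point.

By Lemma \ref{lmchange}.4, we may assume that the Teichm\"uller
expansions of the $\beta_i$ are finite. The map
$\varinjlim W(V_0^{\rm perf})\to W(V)$ is an isomorphism modulo every
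power of $p$. By Lemma \ref{lmchange}.1--3, we may therefore assume
that $Q=W(V_0^{\rm perf})$ and $v=[z]^\nu$.

Lift $V_0$ to an \'etale $W(k)[z]$-algebra $Q_0$, and put
$Q_r=Q_0\otimes_{W(k)[z]}W(k)[z^{1/p^r}]$. The ring $\varinjlim Q_r$ is
$p$-torsion free with reduction $V_0^{\rm perf}$. So its $p$-adic
completion is $Q$, with $z_i$ mapping to $[z_i]$. By Lemma
\ref{lmchange}.4 again, we may assume that $\beta$ comes from some
$Q_r$. By Lemma \ref{lmchange}.1--2, we are reduced to the data $Q_r$,
to which Proposition \ref{prmon} applies.
\end{proof}

\subsection{The direction between two points}

For an affinoid perfectoid space $T=\Spa(A,A^+)$ with $A^+$ a
$k$-algebra, let $\fX(T)$ be the set of untilts
$(A^\sharp,A^{\sharp+})$ equipped with a $W(k)$-homomorphism
$x\colon R\to A^{\sharp+}$ such that the $x(t_i)$ are topologically
nilpotent. We denote such a point by $x$, and its Fontaine map by
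$\theta_x\colon W(A^+)\to A^{\sharp+}$.

Two points $x,x'\in\fX(T)$ usually have different untilts, so
$x(t)-x'(t)$ has no meaning. Let $\fa\subset W(A^+)$ be the union of
the ideals $([\varpi])$ for the pseudo-uniformizers $\varpi$. A
{\em lift} of $x$ is a vector $\alpha\in\fa^n$ with
$\theta_x(\alpha)=x(t)$. Lifts exist since
$\theta_x(\fa)=A^{\sharp\circ\circ}$. Given a lift $\alpha'$ of $x'$,
we define a vector with entries in the untilt of $x$ by
\[
d(x,x')=x(t)-\theta_x(\alpha').
\]

\begin{lm}\label{lmdir}
{\rm 1.} We have $d(x,x')=0$ if and only if $x=x'$.

{\rm 2.} Let $T=\Spa(K,V)$ be a geometric point and assume $x\ne x'$.
Let $\dir(x,x')\in\bP^{n-1}(\overline T)$ be the reduction of the point
of $\bP^{n-1}(K^\sharp)=\bP^{n-1}(V^\sharp)$ defined by $d(x,x')$. It
is independent of $\alpha'$, and $\dir(x,x')=\dir(x',x)$.
\end{lm}

\begin{proof}
Choose a power series $g$ over $W(k)$ without constant term such that
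$p=g(t)$ in $R$. Let $\alpha$ be a lift of $x$, and put
\[
\delta=\alpha-\alpha',\qquad \xi=p-g(\alpha),\qquad \xi'=p-g(\alpha').
\]
Then $d(x,x')=\theta_x(\delta)$ and $d(x',x)=-\theta_{x'}(\delta)$. An
element of $p+\fa$ is primitive of degree $1$, so it generates the
kernel of any Fontaine map that kills it \cite[\S6.2]{SW}. In
particular, $\xi$ and $\xi'$ generate the kernels of $\theta_x$ and
$\theta_{x'}$.

1. If $\theta_x(\delta)=0$, then $\theta_x(\xi')=0$ and the untilts are
the same. We then have $x(t)=x'(t)$, and $x=x'$ by continuity. The
converse is clear.

2. As $K^\sharp$ is algebraically closed, there are
$c_i\in K^{\circ\circ}$, not all zero, with
$\theta_x(\delta_i)=\theta_x([c_i])$. Write $\delta_i=[c_i]+\xi b_i$.
The ring $W(V)/\fa$ is $p$-torsion free and $\xi\equiv p\bmod\fa$, so
$b_i\in\fa$. We also have
$\xi-\xi'=g(\alpha')-g(\alpha)=\sum_lh_l\delta_l$ for some
$h_l\in W(V)$. Applying $\theta_{x'}$, we obtain
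\[
\theta_{x'}([c_i])=\theta_{x'}(\delta_i)
-\theta_{x'}(b_i)\sum_l\theta_{x'}(h_l)\,\theta_{x'}(\delta_l).
\]
Thus $\theta_{x'}([c])$ and $\theta_{x'}(\delta)$ differ by an
invertible integral matrix that reduces to the identity on
$\overline T$. The Teichm\"uller map is multiplicative, so the points
defined by $\theta_x([c])$ and $\theta_{x'}([c])$ both have the same
reduction as $(c_1:\dots:c_n)\in\bP^{n-1}(V)$. Hence $d(x,x')$ and
$d(x',x)$ define the same point of $\bP^{n-1}(\overline T)$. The second
vector does not involve $\alpha'$, which proves the independence.
\end{proof}

Suppose that $T$ is strictly totally disconnected and that $x\ne x'$ at
every geometric point. Then $T$ is a finite disjoint union of open
subspaces, on each of which one entry of $d(x,x')$ is invertible and
divides the others in $\cO^+$. This gives a morphism
$\overline T\to\bP^{n-1}_k$. By Lemma \ref{lmdir}.2, it is independent
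of the choices, functorial in $T$ and symmetric in $x,x'$.

\subsection{Multiplicativity}\label{ssmult}

Let $V\supset k$ be an open bounded valuation subring of a perfectoid
field $K$ of characteristic $p$, with pseudo-uniformizer $\varpi$. Take
$Q=W(V)$ and $v=[\varpi]$. Homomorphisms $W(V)\to A^{\sharp+}$
correspond to homomorphisms $V\to A^+$. Hence $Y_{Q,\eta}$ is the
subfunctor
\begin{equation}\label{eqball}
\{\,x(t)-\theta_x(v\beta)\in\theta_x(v)^e(A^{\sharp+})^n\,\}
\subset\fX\times_k\Spa(K,V).
\end{equation}
Its formation commutes with extension of $(K,V)$. It is also unchanged
if we replace $k$ by a larger algebraically closed field $k'\subset V$
and $R$ by the chart $R'$ of Lemma \ref{lmchart}.2.

From now on, $K$ is the completed algebraic closure of $k((\varpi))$.
We write $\Psi=\Psi_Q$ for a datum with $Q=W(\cO_K)$ and $v=[\varpi]$.

\begin{thm}\label{thmmult}
Let $\cF$ and $\cG$ be constructible sheaves on $X$ micro supported on
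$C$ and $C'$. If $C_R\cap C'_R=\{0\}$, then the cup product
\[
\Psi\cF\otimes\Psi\cG\to\Psi(\cF\otimes\cG)
\]
is an isomorphism for all $\beta$ and $e$.
\end{thm}

\begin{proof}
Put $B=Y_{Q,\eta}$ and $B^2=B\times_{\Spa(K,\cO_K)}B$. The reduced
special fiber of $Y_Q$ is $\bA^n_k$. Fix a closed point $b$ of it, with
skyscraper sheaf $\Lambda_b$, and put
$\cF^b=\cF\otimes\lambda^*\Lambda_b$ and
$\cG^b=\cG\otimes\lambda^*\Lambda_b$. By Proposition \ref{prcomp}, the
stalk of the cup product at $b$ is the composition
\begin{equation}\label{eqtwo}
\Gamma(B,\cF^b)\otimes\Gamma(B,\cG^b)\to
\Gamma(B^2,\cF^b\boxtimes\cG^b)\to\Gamma(B,\cF^b\otimes\cG^b),
\end{equation}
where the second arrow is restriction to the diagonal. We show that
both arrows are isomorphisms.

\smallskip
{\em The fibers of ${\rm pr}_2$.}
Let $x'\colon T=\Spa(K',V')\to B$ be a geometric point. The stalk at
$x'$ of a direct image by ${\rm pr}_2$ is the cohomology of
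$B'=B\times_{\Spa(K,\cO_K)}T$. The residue field $k'$ of $V'$ lifts to
a subfield of $V'$ containing $k$: lift a transcendence basis and take
the algebraic closure of the field it generates. By (\ref{eqball}), we
have $B'=Y_{Q',\eta}$ for $Q'=W(V')$ over the chart $R'$.

Lift the coordinates $y(x')$ through $\theta_{x'}$ to
$\widetilde y\in W(V')^n$. Let $Z\subset\overline T$ be the closed
subset on which $\widetilde y$ reduces to $b$. It is either empty, or
strictly local with closed point $\Spec k'$. The pull-back of $\cG$ to
$T$ is a constant sheaf $\cG_{x'}$, so
\begin{equation}\label{eqfiber}
(\cF^b\boxtimes\cG^b)|_{B'}
=\cF\otimes\lambda^*\Lambda_{Z\times\{b\}}\otimes\cG_{x'}.
\end{equation}

\smallskip
{\em The first arrow.}
It suffices to show that
$\Gamma(B,\cF^b)\otimes\cG^b\to{\rm pr}_{2*}(\cF^b\boxtimes\cG^b)$ is
an isomorphism at every $x'$. If $Z$ is empty, both stalks vanish.
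Otherwise, by base change and (\ref{eqfiber}), the morphism of stalks
is the tensor product of $\cG_{x'}$ with
\[
\Gamma(B',\cF\otimes\lambda^*\Lambda_{\overline T\times\{b\}})\to
\Gamma(B',\cF\otimes\lambda^*\Lambda_{Z\times\{b\}}).
\]
By Proposition \ref{prcomp}, both sides are the stalk of
$\Psi_{Q'}\cF$ at $b$.

\smallskip
{\em The second arrow.}
By Lemma \ref{lmdir}.1, the diagonal is the vanishing locus of $d$. Let
$u\colon U\to B^2$ be its open complement. We have to show that
\begin{equation}\label{eqoff}
\Gamma(B^2,(\cF^b\boxtimes\cG^b)\otimes u_!\Lambda)=0.
\end{equation}
By the previous subsection, $\dir$ is a reduction of $U$ to
$\bP^{n-1}_k$ that is invariant under the exchange of the two factors.
Let $P=\bP(\fm/\fm^2)$ be the dual projective space. For a locally
closed subset $\Omega\subset P$, let $\cM_\Omega$ be the direct image
with compact support of $\Lambda$ by the projection
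\[
\{(y,\zeta)\in\bP^{n-1}_k\times\Omega\mid\zeta(y)\ne0\}
\to\bP^{n-1}_k.
\]
For $\Omega=P$ this projection is an affine space bundle, so
$\cM_P=\Lambda(1-n)[2-2n]$. We claim that
\begin{equation}\label{eqclaim}
{\rm pr}_{2*}\bigl((\cF^b\boxtimes\cG^b)\otimes
u_!\dir^*\cM_\Omega\bigr)=0
\qquad\text{if }\ \Omega\cap\bP(C_R)=\varnothing.
\end{equation}
Grant this. By the symmetry of $\dir$, the direct image by
${\rm pr}_1$ vanishes if $\Omega\cap\bP(C'_R)=\varnothing$. The first
vanishing applies to $\Omega=P\sm\bP(C_R)$ and the second to
$\Omega=\bP(C_R)$. The distinguished triangle
$\cM_{P\sm\bP(C_R)}\to\cM_P\to\cM_{\bP(C_R)}\to$ then gives
(\ref{eqoff}).

We check (\ref{eqclaim}) at $x'$, and may assume that $Z$ is non-empty.
Replace $\beta$ by $\beta+v^{e-1}\widetilde y$ in the datum $Q'$. This
only changes the coordinates of $Y_{Q'}$ from $y$ to $y-\widetilde y$,
so $Z\times\{b\}$ becomes $Z\times\{0\}$. Now $v\beta$ is a lift of
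$x'$, and $d(x,x')=v^ey$ on $B'$. Thus the pull-back of $U$ to $B'$ is
the increasing union of the open subsets
$U_N=\{\max_i|y_i|\ge|v|^N\}$.

Let $\lambda_N$ be the reduction of $B'=Y_{Q',N,\eta}$ to
$Y_{Q',N,s}$. Put $P^\circ=\bP^n\sm\{(1:0:\dots:0)\}$, and let
$\pi\colon P^\circ\to\bP^{n-1}$ be the projection. Then $U_N$ is the
inverse image of $P^\circ$ under $\lambda_N$, and
$\dir=\pi\circ\lambda_N$ on $U_N$. We apply Proposition \ref{prcomp} to
$Y_{Q',N}$, and then proper base change to
$Z\times\{0\}\times\bP^n\to Z$. By (\ref{eqfiber}), the stalk in
(\ref{eqclaim}) is the tensor product of $\cG_{x'}$ with the colimit
over $N$ of
\[
\Gamma_c(P^\circ_{k'},\Psi_{Q',N}\cF\otimes\pi^*\cM_\Omega)
=\Gamma_c(I,\Psi_{Q',N}\cF),
\]
where $I\subset(\bP^n\times\Omega)_{k'}$ is the open subset
$\zeta(y'_1,\dots,y'_n)\ne0$. By (V2) in Proposition \ref{prV}, applied
to $R'$ and $V'$, the direct image with compact support by
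$I\to\Omega_{k'}$ vanishes at every closed point. Hence it vanishes,
and (\ref{eqclaim}) follows.
\end{proof}

\section{Singular supports}

\subsection{Tensor products}\label{ssT}

Transversality is required on a neighborhood of the characteristic $p$
fiber, and so also at points of characteristic $0$. The next lemma
shows that balls detect these points too. We keep the notation of
Section \ref{ssmult}.

\begin{lm}\label{lmdetect}
Let $\cE$ be a constructible sheaf on $\Spec R$ and let $i$ be the
immersion of the divisor $t_1=0$. If $\Gamma_c(\bA^n_k,\Psi\cE)=0$ for
all $e$ and all $\beta\in W(\cO_K)^n$ with $\beta_1=0$, then
$i^!\cE=0$.
\end{lm}

\begin{proof}
Put $Q_0=W(k)[v]$, and let $\beta\in Q_0^n$ satisfy $\beta_1=0$. We
first show that $\Gamma_c(\bA^n_k,\Psi_{Q_0}\cE)=0$. Let $K_0\subset K$
be the completed perfection of $k((\varpi))$. For a finite Galois
extension $K_1$ of $K_0$ with group $G$, the ball (\ref{eqball}) over
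$K_1$ is a $G$-torsor over the ball over $K_0$. By Proposition
\ref{prcomp}, we obtain a Hochschild--Serre spectral sequence
\[
H^a(G,H^b_c(\bA^n_k,\Psi_{W(\cO_{K_1})}\cE))\Rightarrow
H^{a+b}_c(\bA^n_k,\Psi_{W(\cO_{K_0})}\cE).
\]
In the colimit over $K_1$, the left side vanishes by the hypothesis and
Lemma \ref{lmchange}.1--2. So the right side vanishes. By the same
lemma, the right side is the colimit of the groups
$H^*_c(\bA^n_k,\Psi_{Q_r}\cE)$ for $Q_r=W(k)[v^{1/p^r}]$. The morphism
$Y_{Q_r}\to Y_{Q_0}$ is finite flat of degree $p^r$, so the trace shows
that $\Psi_{Q_0}\cE\to\Psi_{Q_r}\cE$ is split injective. This gives the
vanishing for $Q_0$.

The scheme $Y_{Q_0}$ is excellent and regular. The divisor $v=0$ on it
is $\bA^n_k$, and the complement is smooth over $R$. By biduality,
$\Psi_{Q_0}\bD\cE$ is dual to $\Psi_{Q_0}\cE$ up to shift and twist.
Poincar\'e duality now gives
\begin{equation}\label{eqdual}
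\Gamma(\bA^n_k,\Psi_{Q_0}\bD\cE)=0.
\end{equation}

Let $R\to O$ be a local homomorphism killing $t_1$, where $O$ is a
complete discrete valuation ring with the same residue field $k$. Let
$L$ be its fraction field, and send $v$ to a uniformizer. Write the
image of $t$ as $\sum_{r\ge1}[b_r]v^r$ with $b_r\in k^n$. Let $A_e$ be
the coordinate ring of $Y_{Q_0}$ for the integer $e$ and
$\beta=\sum_{1\le r<e}[b_r]v^{r-1}$. Define $A_e\to A_{e+1}$ by
$y\mapsto[b_e]+vy$. The colimit is $v$-torsion free with reduction $k$,
so its natural map to $O$ is an isomorphism modulo every power of $v$.
By Proposition \ref{prcomp} and (\ref{eqdual}), we get
$\Gamma(\Spec L,\bD\cE)=0$. The same applies to every finite separable
extension of $L$. Hence the geometric stalk of $\bD\cE$ at the image of
$\Spec L$ vanishes.

Every point of $V(t_1)$ whose closure has dimension at most $1$ is such
an image. For dimension $1$ we take the normalization of the closure,
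and for the closed point we take $R\to k\subset k[[v]]$. Every
non-empty constructible subset of $V(t_1)$ contains a point of this
kind, since the punctured spectrum of a noetherian local ring is
Jacobson. Thus $i^*\bD\cE=0$, and $i^!\cE=0$ by biduality.
\end{proof}

For closed conical subsets $C,C'\subset FT^*X$, let $C+C'$ be their
fiberwise sum. If $C\cap C'$ is contained in the $0$-section, then the
addition map on $C\times_XC'$ is finite and $C+C'$ is closed
\cite[Lemma 1.3.3]{Sa}.

\begin{thm}\label{thmT}
Let $\cF$ and $\cG$ be constructible sheaves on $X$, micro supported on
closed conical subsets $C$ and $C'$ of $FT^*X$. If $C\cap C'$ is
contained in the $0$-section, then $\cF\otimes\cG$ and
$\cHom(\cG,\cF)$ are micro supported on $C+C'$.
\end{thm}

\begin{proof}
Since $\cHom(\cG,\cF)=\bD(\cG\otimes\bD\cF)$, it suffices by Lemma
\ref{lmD} to treat the tensor product. We may enlarge $\Lambda$ so that
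$\psi$ exists. The base of $C+C'$ is the intersection of the bases, so
the condition on the support holds.

We apply Theorem \ref{thmOT}.2. By Proposition \ref{prrecall}.1 and 4,
we may replace $X$ by an open subscheme of an affine space over it. So
let $H\subset X$ be a regular divisor that is $(C+C')$-transversal at
$x\in H_\Fp$. Let $j$ be the open immersion of the complement, and put
$\cJ=j_*\Lambda$ and $\cE=\cF\otimes\cG\otimes\cJ$. By Proposition
\ref{prrecall}.3, we have to show that
\begin{equation}\label{eqgoal}
\cE\to j_*j^*\cE
\end{equation}
is an isomorphism near $x$. We may assume that $x$ lies in both bases,
as otherwise $\cE$ vanishes near $x$.

Take a complete chart $R$ at $x$, and parameters such that $t_1$ is an
equation of $H$. The hypotheses say that
\begin{equation}\label{eqindep}
\zeta_1+\zeta_2+\zeta_3=0,\quad
(\zeta_1,\zeta_2,\zeta_3)\in C_R\times C'_R\times kt_1
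\quad\Longrightarrow\quad\zeta_1=\zeta_2=\zeta_3=0.
\end{equation}
After shrinking $X$, the immersion of $H$ is $C'$-transversal. Let
$C''$ be the line bundle
$\operatorname{Ker}(FT^*X\times_XH\to FT^*H)$. Purity gives a
distinguished triangle $\Lambda\to\cJ\to\Lambda_H(-1)[-1]\to$. By
Proposition \ref{prrecall}.1--2, the sheaf $\cJ$ is micro supported on
the union of $C''$ and the $0$-section, and $\cG\otimes\cJ$ is micro
supported on $C'\cup(C'+C'')$. By (\ref{eqindep}), Theorem
\ref{thmmult} applies to the pairs $(\cG,\cJ)$ and
$(\cF,\cG\otimes\cJ)$. Hence
\[
\Psi\cE=\Psi\cF\otimes\Psi\cG\otimes\Psi\cJ .
\]

For a sheaf $\cK$ on $\bA^n_k$, let
$\widehat\cK={\rm pr}_{2!}({\rm pr}_1^*\cK\otimes\cL_\psi(\zeta(y)))$
be its Fourier transform on the dual space. Integrating first over the
$\zeta_i$, we obtain
\[
\Gamma_c\bigl(\{\zeta_1+\zeta_2+\zeta_3=0\},
\widehat{\Psi\cF}\boxtimes\widehat{\Psi\cG}\boxtimes
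\widehat{\Psi\cJ}\bigr)
\simeq\Gamma_c(\bA^n_k,\Psi\cE)(-2n)[-4n].
\]
This uses only proper base change and the projection formula, and needs
no constructibility. By (V1), the three transforms are supported on
$C_R$, $C'_R$ and $kt_1$. By (\ref{eqindep}), the left side is
therefore the stalk at the origin, namely
\[
\Gamma_c(\bA^n_k,\Psi\cF)\otimes\Gamma_c(\bA^n_k,\Psi\cG)\otimes
\Gamma_c(\bA^n_k,\Psi\cJ).
\]
By regular base change, the pull-back of $\cJ$ to $\Spec R$ is the
sheaf of the same name in Section \ref{ssV}. So the last factor
vanishes when $\beta_1=0$, by (V3).

By Lemma \ref{lmdetect} and regular base change, (\ref{eqgoal}) becomes
an isomorphism on $\Spec R$. Since $\Spec R\to\Spec\cO_{X,x}$ is
surjective, its cone vanishes at every generization of $x$. The cone is
constructible, so it vanishes on a neighborhood of $x$.
\end{proof}

\noindent
{\it Example.}
The assumption on $C\cap C'$ cannot be dropped. On
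$X=\Spec\mathbf Z_p[t]$, the constant sheaves on $t=0$ and on $t=p^2$
are micro supported on the line spanned by $w(t)$ at the point $(p,t)$.
Their tensor product is the skyscraper sheaf at this point. The divisor
$p=0$ is not transversal for it, so its singular support contains
$w(p)$.

\subsection{$S$-singular supports}\label{ssS}

We recall the relative notions from \cite[\S\S1.6, 2.1--2.4]{Sa}. For
$Y$ smooth over $S$, a closed conical subset of $FT^*Y$ is
{\em $S$-acyclic} if it contains no non-zero vector of
$FT^*S\times_SY$. A constructible sheaf on $Y$ is $S$-acyclic if it is
micro supported on such a subset. The following statement is the
property (T) of \cite[Lemma 2.3.3]{Sa}.

\begin{cor}\label{corT}
Let $\cF$ on $X$ be micro supported on $C$. Let $Y$ be smooth of finite
type over $S$, and let $\cG$ on $Y$ be micro supported on an
$S$-acyclic $C'$. Then $\cF\boxtimes\cG$ on $X\times_SY$ is micro
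supported on ${\rm pr}_1^\circ C+{\rm pr}_2^\circ C'$.
\end{cor}

\begin{proof}
The projection ${\rm pr}_1$ is smooth. By \cite[Lemma 1.6.2]{Sa},
${\rm pr}_2$ is $C'$-transversal and
${\rm pr}_1^\circ C\cap{\rm pr}_2^\circ C'$ is contained in the
$0$-section. Apply Proposition \ref{prrecall}.1 and Theorem
\ref{thmT}.
\end{proof}

Let $h\colon X'\to X$ and $f\colon X'\to Y$ be separated morphisms of
regular schemes of finite type over $S$, with $Y$ smooth over $S$. The
pair $(h,f)$ is {\em $C$-acyclic over $S$} if the differential of
$X'\to X\times_SY$ kills no non-zero vector in the sum of
${\rm pr}_1^\circ C$ and the image of $FT^*Y$. The sheaf $\cF$ is
{\em $S$-micro supported} on $C$ if, for every such pair and every
$S$-acyclic $\cG$ on $Y$, the morphism $X'\to X\times_SY$ is
$\cF\boxtimes\cG$-transversal on a neighborhood of $X'_\Fp$.

Let $E\subset FT^*X$ be the image of $FT^*S\times_SX$. A closed conical
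subset $C$ is {\em $S$-saturated} if $C+E=C$, and $\overline{C+E}$ is
the smallest $S$-saturated one containing $C$. When they exist,
$SS_S\cF$ and $SS_S^{\rm sat}\cF$ denote the smallest closed conical
subset, and the smallest $S$-saturated one, on which $\cF$ is $S$-micro
supported.

\begin{thm}\label{thmS}
Let $S$ be an excellent regular noetherian $\mathbf Z_{(p)}$-scheme
satisfying {\rm (F)}, let $X$ be regular and of finite type over $S$,
and let $\cF$ be a constructible sheaf on $X$.

{\rm 1.} For a closed conical subset $C\subset FT^*X$, consider the
conditions:

{\rm (1)} $SS\cF\subset C+E$.

{\rm (2)} $\cF$ is $S$-micro supported on $C$.

{\rm (3)} $SS\cF\subset\overline{C+E}$.

\noindent
Then {\rm (1)}$\Rightarrow${\rm (2)}$\Rightarrow${\rm (3)}. In
particular, $\cF$ is $S$-micro supported on $SS\cF$, and the three
conditions are equivalent when $C+E$ is closed.

{\rm 2.} The $S$-saturated singular support exists and is given by
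\[
SS_S^{\rm sat}\cF=\overline{SS\cF+E}.
\]

{\rm 3.} Assume that $FT^*S\times_SX\to FT^*X$ has constant rank. Then
$SS_S\cF$ exists if and only if $E=0$ or $SS\cF\subset E$. In the first
case, $SS_S\cF=SS_S^{\rm sat}\cF=SS\cF$. In the second case, $SS_S\cF$
is the $0$-section over $\supp\cF\cap X_\Fp$.
\end{thm}

\begin{proof}
1. (1)$\Rightarrow$(2): Let $(h,f)$ be $C$-acyclic over $S$, and let
$\cG$ be micro supported on an $S$-acyclic $C'$. By Corollary
\ref{corT}, the sheaf $\cF\boxtimes\cG$ is micro supported on
$C_1={\rm pr}_1^\circ SS\cF+{\rm pr}_2^\circ C'$. In
$FT^*(X\times_SY)$, the image of $E$ lies in the image of $FT^*Y$. So
(1) implies that $C_1$ lies in the sum of ${\rm pr}_1^\circ C$ and the
image of $FT^*Y$. Hence $X'\to X\times_SY$ is $C_1$-transversal, and
(2) follows.

(2)$\Rightarrow$(3): The sheaf $\cF$ is $S$-micro supported on
$\overline{C+E}$. A sheaf that is $S$-micro supported on an
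$S$-saturated subset is micro supported on it, by
\cite[Lemmas 2.3.2.1, 2.3.3.1]{Sa}.

2. By 1, the sheaf $\cF$ is $S$-micro supported on an $S$-saturated $C$
if and only if $C$ contains $SS\cF$. This holds if and only if $C$
contains $\overline{SS\cF+E}$.

3. The subset $E$ is closed. If $E=0$, the assertion follows from 1
and 2. Assume $E\ne0$, and let $C_0$ be the $0$-section over
$\supp\cF\cap X_\Fp$. The latter set is the base of $SS\cF$, since
$\cF$ is micro supported on the restriction of $FT^*X$ to it. By
(2)$\Rightarrow$(3), every subset on which $\cF$ is $S$-micro supported
contains $C_0$. If $SS\cF\subset E$, then $SS\cF\subset C_0+E$. So
$\cF$ is $S$-micro supported on $C_0$, and $SS_S\cF=C_0$.

Conversely, assume that $SS_S\cF$ exists. Let $\xi$ be a non-zero point
of $FT^*X$, lying over $x$. On a neighborhood $U$ of $x$ in $X_\Fp$,
choose a linear form $l$ on $FT^*X$ that is non-zero at $\xi$ and on
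every fiber of $E|_U$. This is possible because a vector space is not
the union of two proper subspaces. The closed conical subset
$C=\operatorname{Ker}l\cup FT^*X|_{X_\Fp\sm U}$ satisfies $C+E=FT^*X$.
So $SS_S\cF\subset C$ by 1, and $\xi\notin SS_S\cF$. Thus $SS_S\cF$ is
contained in the $0$-section, and (2)$\Rightarrow$(3) gives
$SS\cF\subset E$.
\end{proof}

\noindent
{\it Example.}
Let $S=\Spec\mathbf Z_p$ and $X=\Spec\mathbf Z_p[t]$, and let $\cF$ be
the constant sheaf on $t=0$. Then $SS\cF$ is spanned by $w(t)$ at the
point $(p,t)$, while $E$ is spanned by $w(p)$. So $SS_S\cF$ does not
exist.

\begin{cor}
Assume that $X$ is smooth over $S$. Then the $S$-relative singular
support $\overline{SS}_S\cF\subset T^*X/S|_{X_\Fp}$ of
{\rm \cite[Definition 2.4.1]{Sa}} is the closure of the image of
$SS\cF$. If moreover $S$ is the spectrum of a complete discrete
valuation ring of mixed characteristic with algebraically closed
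residue field, and $X$ has pure dimension $n$, then
$\dim\overline{SS}_S\cF\le n$.
\end{cor}

\begin{proof}
The quotient $FT^*X/E$ is the Frobenius pull-back of
$T^*X/S|_{X_\Fp}$, and is homeomorphic to it. By definition,
$\overline{SS}_S\cF$ is the image of $SS_S^{\rm sat}\cF$. So the first
assertion follows from Theorem \ref{thmS}.2. The second then follows
from the bound $\dim SS\cF\le n$ of \cite[Theorem B]{OT}.
\end{proof}

\end{document}
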